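\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\phi}{\varphi}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{Ord}}
\newcommand{\HH}{\mathbf{H}}

\begin{document}

\title{Every metrizable Choquet simplex arises from a metrizable universal minimal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angel, Kechris and Lyons asked whether a metrizable universal minimal flow of a Polish group can carry more than one invariant probability measure. Melleray has recently given examples with continuum many ergodic measures. He asked whether that many are forced once there are two, and which simplices of invariant measures can occur. We show that there is no restriction at all: every non-empty metrizable Choquet simplex is the simplex of invariant measures on the universal minimal flow of a closed subgroup of $S_\infty$, this flow being a Cantor space. In particular, there can be exactly two ergodic measures.
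\end{abstract}

\section{Introduction}

Much of the dynamics of a topological group $G$ is stored in a single compact space, its universal minimal flow $M(G)$. When $M(G)$ is metrizable, the minimal actions of $G$ are very constrained, and for a long time all known examples suggested that their invariant measures are constrained as well. In this paper, we determine exactly which sets of invariant measures a metrizable universal minimal flow can have.

By a \emph{$G$-flow} we mean a non-empty compact Hausdorff space $X$ on which $G$ acts continuously. It is \emph{minimal} if it has no proper subflow, and $M(G)$ is the minimal flow which admits a continuous equivariant map to every $G$-flow. We write $P_G(X)$ for the compact convex set of invariant Radon probability measures on $X$, and call its extreme points \emph{ergodic}. The group $G$ is \emph{amenable} if $P_G(M(G))\neq\emptyset$ and \emph{uniquely ergodic} if $P_G(M(G))$ is a singleton. If $G$ is amenable and $M(G)$ is metrizable, then $P_G(M(G))$ is a metrizable Choquet simplex. Our main theorem is the converse.

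\begin{theorem}\label{Thm:Main}
Let $K$ be a non-empty metrizable Choquet simplex. There is a closed subgroup $G$ of $S_\infty$ such that $M(G)$ is homeomorphic to the Cantor space and $P_G(M(G))$ is affinely homeomorphic to $K$.
\end{theorem}

Glasner and Weiss \cite{GW} proved that $S_\infty$ is uniquely ergodic. Angel, Kechris and Lyons \cite{AKL} did the same for many other automorphism groups, and further examples are due to Jahel and Tsankov \cite{JT}. In the other direction, Jahel and Zucker \cite{JZ} used their minimal model-universal flows to show that no locally compact, non-compact Polish group is uniquely ergodic. Such a group never has a metrizable universal minimal flow \cite{KPT}. These results were all consistent with a positive answer to the \emph{unique ergodicity problem} (\cite{AKL}, Question 15.1), which asks whether every amenable Polish group with metrizable universal minimal flow is uniquely ergodic.

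That problem has just been answered negatively by Melleray \cite{M}, following a suggestion from \cite{IM} and using the homogeneous dual Ramsey theorem of Hubi\v{c}ka, Kone\v{c}n\'y, Soki\'c and Todor\v{c}evi\'c \cite{HKST}. An independent counterexample, due to Jahel and de Rancourt, is announced in \cite{M}. Melleray's groups consist of the homeomorphisms of the Cantor space which preserve $d\geq 2$ generic measures, and their universal minimal flows all have continuum many ergodic measures. He asks which simplices can be obtained from metrizable universal minimal flows, and whether the failure of unique ergodicity always produces continuum many ergodic measures. Theorem~\ref{Thm:Main} settles both questions. It is the analogue for universal minimal flows of the theorem of Downarowicz \cite{D} that every metrizable Choquet simplex comes from a minimal $\mathbb{Z}$-flow.

The difficulty is that we choose only the group, and must then control the measures on all of its minimal flows. In Melleray's examples, a random point of $M(G)$ can be built from a sequence of independent random points of the Cantor space. Each term may be drawn from any of the $d$ measures, which gives continuum many possibilities. We add structure so that only the first term offers a choice. Informally, our Cantor space is the set of branches of a tree whose levels are ordered like $\mathbb{Q}$. After the first branch has been drawn, the later ones must split off from earlier ones, and the only invariant way to continue them turns out to be the uniform one.

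Formally, $G$ is the automorphism group of a projective Fra\"iss\'e limit of finite weighted trees. We prove a Ramsey theorem for these trees (Theorem~\ref{Thm:WeightedRamsey}), which identifies $M(G)$ by the method of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}. We then prove an equidistribution statement (Proposition~\ref{Prop:Equi}), which identifies the measures. Like Melleray, we rely on the main theorem of the preprint \cite{HKST}, stated below as Fact~\ref{Fact:HKST}. Our results do not address the unique ergodicity problem for automorphism groups of $\omega$-categorical structures.

We record one consequence of Theorem~\ref{Thm:Main}.

\begin{theorem}\label{Thm:Ergodic}
For every non-empty Polish space $E$, there is an amenable Polish group $G$ such that $M(G)$ is metrizable and its space of ergodic measures is homeomorphic to $E$. In particular, the number of ergodic measures can be any positive integer, or $\aleph_0$.
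\end{theorem}

\begin{proof}
By a theorem of Choquet (see \cite{H}), $E$ is homeomorphic to the extreme boundary of a metrizable Choquet simplex. Apply Theorem~\ref{Thm:Main} to this simplex.
\end{proof}

\section{Preliminaries}

If $K$ is a point, then $G=S_\infty$ satisfies Theorem~\ref{Thm:Main} by \cite{GW}. So fix a metrizable Choquet simplex $K$ with more than one point. We write $[n]=\{1,\dots,n\}$, and we let $\Delta_n$ be the set of probability vectors indexed by $\{0,\dots,n\}$, with vertices $\delta_0,\dots,\delta_n$. We use $\lambda$ for the uniform probability measure on any finite set. A probability measure on a finite set is a \emph{weight} if every point has positive rational mass.

\begin{lemma}\label{Lem:Simplex}
There are an initial segment $J\supseteq\{0,1\}$ of $\omega$ and rational vectors $a_n\in\Delta_n$, for $n+1\in J$, such that $K$ is affinely homeomorphic to
$$\Big\{(\kappa_n)_n\in\prod_{n\in J}\Delta_n : \pi_n(\kappa_{n+1})=\kappa_n \text{ whenever } n+1\in J\Big\}.$$
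Here $\pi_n\colon\Delta_{n+1}\to\Delta_n$ is the affine map which fixes $\delta_0,\dots,\delta_n$ and sends $\delta_{n+1}$ to $a_n$.
\end{lemma}

\begin{proof}
If $K$ has finite dimension $d$, take $J=\{0,\dots,d\}$ and $a_n=\delta_0$. Otherwise, a theorem of Lazar and Lindenstrauss \cite{LL} says that $K$ is an inverse limit of affine surjections $\pi_n\colon \Delta_{n+1}\to\Delta_n$. After relabeling vertices these have the stated form, except that $a_n$ may not be rational.

Choose rational $a'_n\in\Delta_n$ with $\|a_n-a_n'\|_1\leq 2^{-n}$, and let $\pi'_n$ and $K'$ be the corresponding maps and inverse limit. All the maps are $\ell^1$-contractions, so $\kappa'_m:=\lim_n\pi'_m\cdots\pi'_{n-1}(\kappa_n)$ exists, uniformly in $\kappa\in K$. Moreover $\kappa'$ is the only point of $K'$ with $\|\kappa_n-\kappa'_n\|_1\to 0$. By symmetry, $\kappa\mapsto\kappa'$ is an affine homeomorphism.
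\end{proof}

From now on we identify $K$ with this inverse limit.

We next collect the Ramsey theory that we need. Let $h\colon Q\to P$ be a surjection of finite sets and $\prec$ a linear order on $Q$. We write $h_*{\prec}$ for the linear order on $P$ which compares two points by comparing their $\prec$-least preimages. Note that $(h'h)_*{\prec}=h'_*h_*{\prec}$. If $P$ and $Q$ both come with orders, we call $h$ \emph{rigid} when it sends the order of $Q$ to that of $P$. The set $[N]$ carries its usual order and the weight $\lambda$.

\begin{fact}[\cite{HKST}]\label{Fact:HKST}
Let $P$ and $Q$ be finite linearly ordered sets, each with a weight, and let $r\geq 1$. There is $N$ such that for every $r$-coloring of the rigid measure-preserving maps $[N]\to P$, there is a rigid measure-preserving $w\colon [N]\to Q$ for which the maps $hw$, with $h\colon Q\to P$ rigid and measure-preserving, all have the same color.
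\end{fact}

For uniform weights this is Theorem 2 of \cite{HKST}, which solves a problem of Kechris, Soki\'c and Todor\v{c}evi\'c \cite{KST}. The general statement is the Ramsey property of naturally ordered finite measure algebras with rational values. It follows from the uniform one by \cite{KST}, Proposition 5.3; see \cite{M}, Section 3.

The usual product argument will be used twice, in the following form.

\begin{lemma}\label{Lem:Product}
For $i\in[n]$, let $F_i$ be a finite set with an equivalence relation. Suppose that for each $r$ we have a finite set $H_i(r)$ and a family $\Theta_i(r)$ of maps $F_i\to H_i(r)$ such that for every $c\colon H_i(r)\to[r]$, some $\theta\in\Theta_i(r)$ makes $c\theta$ constant on each class. Then for every $r$ there are $r_1,\dots,r_n$ such that for every $c\colon\prod_iH_i(r_i)\to[r]$, some $\theta_i\in\Theta_i(r_i)$ make $c\circ(\theta_1\times\dots\times\theta_n)$ constant on each product of classes.
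\end{lemma}

\begin{proof}
Recursively let $r_i$ be the number of $r$-colorings of $\prod_{l<i}H_l(r_l)\times\prod_{l>i}F_l$. Given $c$, we choose $\theta_n,\dots,\theta_1$ in this order. Once $\theta_l$ is known for all $l>i$, each point of $H_i(r_i)$ determines such a coloring through $c$, and we choose $\theta_i$ for this $r_i$-coloring of $H_i(r_i)$. In the end, replacing one coordinate by an equivalent one does not change the color.
\end{proof}

\begin{lemma}\label{Lem:Words}
Let $p_1,\dots,p_m$ be weights on $P$, let $q_1,\dots,q_m$ be weights on $Q$, let $\prec$ be a linear order on $Q$, and let $r\geq1$. There are $N$ and a partition of $[N]$ into intervals $I_1,\dots,I_m$ such that for every $c\colon P^N\to[r]$, there is $w\colon[N]\to Q$ with the following properties.
\begin{enumerate}
\item Each $w|_{I_j}$ is a rigid surjection onto $(Q,\prec)$ which sends $\lambda$ to $q_j$.
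\item For $h\colon Q\to P$ with $h_*q_j=p_j$ for all $j$, the color $c(hw)$ depends only on $h_*{\prec}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Product} we may assume $m=1$. List the linear orders on $P$ as $<_1,\dots,<_n$. Put $Q_0=(Q,\prec)$, and let $Q_l=[N_l]$ be given by Fact~\ref{Fact:HKST} for $(P,<_l)$, $Q_{l-1}$ and $r$. Take $N=N_n$. Given $c$, successively choose rigid measure-preserving maps $Q_n\to Q_{n-1}\to\dots\to Q_0$, using the map $Q_l\to Q_{l-1}$ to make the color constant on the maps which induce $<_l$. Their composite is $w$.
\end{proof}

The rest of this section introduces trees and their orderings.

\begin{defin}\label{Def:Tree}
A \emph{tree} of \emph{height} $k\geq 0$ is a product $T=T_1\times\dots\times T_k$ of non-empty finite sets, its \emph{levels}, taken together with this decomposition. The elements of $T$ are its \emph{leaves}. The elements of $T_1\times\dots\times T_l$ are its \emph{nodes of depth $l$}, and for $l<k$ we identify the set of children of such a node with $T_{l+1}$.

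Let $S$ have height $k$ and $T$ have height $k'$. A \emph{morphism} $f\colon T\to S$ consists of a map between the sets of leaves and a strictly increasing \emph{level map} $\iota\colon[k]\to[k']$ such that for every $l\in[k]$:
\begin{enumerate}
\item The coordinate $f(t)_l$ depends only on $t_1,\dots,t_{\iota(l)}$.
\item For fixed $t_1,\dots,t_{\iota(l)-1}$, the resulting map $T_{\iota(l)}\to S_l$ is \emph{balanced}, meaning that it is onto and all of its fibers have the same size.
\end{enumerate}
Several morphisms $T\to S$ are \emph{parallel} if they have the same level map.
\end{defin}

Morphisms are closed under composition, and they send $\lambda$ to $\lambda$. Between trees of equal height, the level map is the identity. Given $S$ and $\iota$ as above, we let $S^\iota$ be the tree of height $k'$ which has $S_l$ in position $\iota(l)$ and singletons elsewhere. Then the morphisms $T\to S$ with level map $\iota$ can be identified with the morphisms $T\to S^\iota$. We refer to this as \emph{padding}.

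\begin{defin}\label{Def:Ord}
An \emph{ordering} of $T$ is a linear order on the leaves in which the leaves extending any given node form an interval. Equivalently, one orders the children of each node and compares leaves lexicographically. We write $\ord(T)$ for the set of orderings. An \emph{ordered tree} is a tree $T$ with a distinguished ordering $\xi_T$.

If $\mu$ is a probability measure on $T$, we let $\rho(\mu)$ be the probability measure on $\ord(T)$ obtained by drawing $t$ from $\mu$ and then drawing uniformly among the orderings with least leaf $t$.
\end{defin}

The map $\rho$ is affine and injective, it sends weights to weights, and $\rho(\lambda)=\lambda$. An automorphism of $T$ amounts to a permutation of $T_{l+1}$ for each node of each depth $l<k$. Hence $\aut(T)$ acts simply transitively on $\ord(T)$. In particular, any morphism between ordered trees can be made rigid by composing it with an automorphism of the target, once we know item 1 below.

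\begin{lemma}\label{Lem:Push}
Let $f\colon T\to S$ be a morphism.
\begin{enumerate}
\item If $\xi\in\ord(T)$, then $f^\#\xi:=f_*\xi$ belongs to $\ord(S)$.
\item For every probability measure $\mu$ on $T$, the map $f^\#$ sends $\rho(\mu)$ to $\rho(f_*\mu)$. In particular, $f^\#\colon\ord(T)\to\ord(S)$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\xi$-least preimage of $s\in S$ is found greedily. At a level outside the range of $\iota$ we take the first child, and at level $\iota(l)$ we take the first child which gives the value $s_l$. The node of depth $\iota(l)-1$ that we pass through depends only on $u=(s_1,\dots,s_{l-1})$ and on the orders at nodes of depth less than $\iota(l)-1$. Call this node $\hat u$. Then $f_*\xi$ is the ordering in which the children of $u$ are ordered by pushing forward the order on the children of $\hat u$ along the balanced map at $\hat u$. This proves item 1.

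For item 2, we may assume that $\mu$ is the point mass at $t$. Under $\rho(\mu)$, the orders at the different nodes of $T$ are independent. They are uniform, except that at an initial segment of $t$ the next coordinate of $t$ must come first. The map $u\mapsto\hat u$ is injective, and $\hat u$ is an initial segment of $t$ exactly when $u$ is an initial segment of $f(t)$. By permuting fibers, we see that a balanced map sends a uniform order to a uniform order, and a uniform order with prescribed minimum to a uniform order with prescribed minimum.

So conditionally on the orders of $T$ at depths less than $\iota(l)-1$, the induced orders at the nodes of $S$ of depth $l-1$ are independent and have the laws required by $\rho(f_*\mu)$. The conditioning determines the induced orders at all smaller depths, so item 2 follows by induction on $l$.
\end{proof}

\section{A Ramsey theorem for (unweighted) trees}

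The next definition involves several morphisms at once, because we will later place many copies of a tree above a new first level.

\begin{defin}\label{Def:Witness}
Let $A$ be a tree, $B$ an ordered tree, and $N,r\geq1$. An ordered tree $T$ is an \emph{$(A,B,N,r)$-witness} if the following holds. For every $r$-coloring $c$ of the $N$-tuples of parallel morphisms $T\to A$, there are parallel rigid morphisms $g_1,\dots,g_N\colon T\to B$ such that for parallel $f_1,\dots,f_N\colon B\to A$, the color $c(f_1g_1,\dots,f_Ng_N)$ depends only on $(f_1^\#\xi_B,\dots,f_N^\#\xi_B)$.
\end{defin}

This section is devoted to the following result.

\begin{theorem}\label{Thm:TreeRamsey}
There is an $(A,B,N,r)$-witness for all $A$, $B$, $N$ and $r$.
\end{theorem}

A dual Ramsey theorem for trees, with different morphisms and no balance condition, was proved by Solecki \cite{S}.

We may assume that there is a morphism $B\to A$, as otherwise $B$ is a witness. Since $\aut(B)$ is transitive on $\ord(B)$, being a witness does not depend on the choice of $\xi_B$. We will apply Lemma~\ref{Lem:Words} to words whose letters are orderings, so we need a suitable linear order on $\ord(B)$.

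\begin{lemma}\label{Lem:Chain}
Suppose that $(A,B,1,r)$-witnesses exist for every $r$. Then there is a linear order $\prec$ on $\ord(B)$ with least element $\xi_B$ such that for $f\colon B\to A$, the linear order $(f^\#)_*{\prec}$ on $\ord(A)$ depends only on $f^\#\xi_B$.
\end{lemma}

\begin{proof}
Let $T$ be a witness for $r=|\ord(A)|!$, and let $\prec'$ be any linear order on $\ord(T)$ with least element $\xi_T$. Color $\phi\colon T\to A$ by $(\phi^\#)_*{\prec'}$, and let $g\colon T\to B$ be the resulting rigid morphism. Then ${\prec}=(g^\#)_*{\prec'}$ works.
\end{proof}

\begin{prop}\label{Prop:EqualHeight}
If $A$ and $B$ both have height $k$, then for all $N$ and $r$ there is an $(A,B,N,r)$-witness of height $k$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For a given $k$ it is enough to treat $N=1$. Indeed, all morphisms between two given trees of height $k$ are parallel, so Lemma~\ref{Lem:Product} gives the statement with a separate ordered tree $T^i$ in each coordinate $i\in[N]$. Any ordered tree of height $k$ whose level sizes are multiples of those of all the $T^i$ has a rigid morphism to each $T^i$, and is therefore a witness.

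Write $A=A_1\times D$ and $B=B_1\times E$, where $D$ and $E$ have height $k-1$. We may assume that $\xi_B$ is the lexicographic product of an order $<$ on $B_1$ and an ordering $\xi_E$ of $E$. By induction, Lemma~\ref{Lem:Chain} applies to $D$ and $E$ and gives a linear order $\prec_E$ on $\ord(E)$. Put
$$P=A_1\times\ord(D),\qquad Q=B_1\times\ord(E),$$
and let $\prec$ be the lexicographic product of $<$ and $\prec_E$. Let $n$ be the length given by Lemma~\ref{Lem:Words} for $m=1$ and the uniform weights. Let $T'$ be a $(D,E,n,r^{|A_1|^n})$-witness of height $k-1$. We show that $T=[n]\times T'$, ordered lexicographically, is an $(A,B,1,r)$-witness.

A morphism $T\to A$ consists of a balanced map $u\colon[n]\to A_1$ and morphisms $\phi_i\colon T'\to D$ for $i\in[n]$. Let $c$ be an $r$-coloring of these. Color each tuple $(\phi_i)_i$ by the function $u\mapsto c(u,(\phi_i)_i)$. By the choice of $T'$, there are rigid morphisms $g_i\colon T'\to E$ and a coloring $c'\colon P^n\to[r]$ such that
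$$c\big(u,(\psi_ig_i)_i\big)=c'\big((u(i),\psi_i^\#\xi_E)_i\big)$$
for all balanced $u$ and all $\psi_i\colon E\to D$. Let $w=(w_1,w_2)\colon[n]\to Q$ be given by Lemma~\ref{Lem:Words} for $c'$. Let $\alpha_i\in\aut(E)$ satisfy $\alpha_i^\#\xi_E=w_2(i)$, and set
$$g(i,t)=(w_1(i),\alpha_ig_i(t)).$$
As $w_1$ is balanced, $g\colon T\to B$ is a morphism. As $w$ is rigid, so is $w_1$, and the least $i$ in any fiber of $w_1$ has $w_2(i)=\xi_E$. Hence $g$ is rigid.

Now let $f\colon B\to A$ be given by $v\colon B_1\to A_1$ and $\psi_b\colon E\to D$ for $b\in B_1$. Then $c(fg)=c'(hw)$, where $h(b,\xi)=(v(b),\psi_b^\#\xi)$. The map $h\colon Q\to P$ is balanced by Lemma~\ref{Lem:Push}, so $c(fg)$ depends only on $h_*{\prec}$. For $a\in A_1$, put $b(a)=\min v^{-1}(a)$. The order $h_*{\prec}$ arranges the sets $\{a\}\times\ord(D)$ as intervals according to $v_*{<}$, and orders each of them by $(\psi_{b(a)}^\#)_*{\prec_E}$. By the choice of $\prec_E$, it is determined by $v_*{<}$ and the orderings $\psi_{b(a)}^\#\xi_E$. These are exactly the data which make up $f^\#\xi_B$.
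\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:TreeRamsey}]
Let $A$ and $B$ have heights $k$ and $k'$. By Ramsey's theorem, choose $L$ such that every coloring of the $k$-subsets of $[L]$ with $r^{|\ord(A)|^N}$ colors has a homogeneous set of size $k'$. List the strictly increasing maps $[k]\to[L]$ as $\iota_1,\dots,\iota_n$. Let $T^0$ be an ordered tree of height $L$ all of whose levels have size $|B|$. Using Proposition~\ref{Prop:EqualHeight}, let $T^l$ be an $(A^{\iota_l},T^{l-1},N,r)$-witness of height $L$. We claim that $T=T^n$ works.

Given $c$, apply the witness property along $T^n,T^{n-1},\dots,T^0$ and compose. This gives rigid morphisms $g'_1,\dots,g'_N\colon T\to T^0$ and, for each $\iota$, a function $c_\iota\colon\ord(A)^N\to[r]$ such that
$$c\big((\phi_ig'_i)_i\big)=c_\iota\big((\phi_i^\#\xi_{T^0})_i\big)$$
whenever the $\phi_i\colon T^0\to A$ all have level map $\iota$. Choose $H\subseteq[L]$ of size $k'$ such that $c_\iota$ is the same for all $\iota$ with range in $H$. Choose a rigid morphism $h\colon T^0\to B$ whose level map has range $H$. Then the morphisms $g_i=hg_i'$ are as required.
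\end{proof}

\section{Weighted trees}

We now bring in the simplex, through the data $J$ and $a_n$ of Lemma~\ref{Lem:Simplex}.

\begin{defin}\label{Def:Weighted}
Let $m\in J$ with $m\geq1$. A \emph{weighted tree of rank $m$} is a tree $A$ with weights $(\mu_j^A)_{j\in J}$ on its leaves such that $\mu_0^A=\lambda$ and
$$\mu_{n+1}^A=\sum_{j\leq n}a_n(j)\mu_j^A\qquad\text{whenever } n\geq m \text{ and } n+1\in J.$$
A morphism $f\colon B\to A$ between weighted trees is \emph{weighted} if $f_*\mu^B_j=\mu_j^A$ for all $j\in J$. For $\kappa\in K$, we set
$$\mu^A_\kappa=\sum_{j\leq m}\kappa_m(j)\mu_j^A.$$
\end{defin}

A weighted tree of rank $m$ also has every larger rank in $J$, and $\mu_\kappa^A$ does not depend on the rank used to compute it. So weighted morphisms preserve every $\mu_\kappa$. Any weights $\mu_1,\dots,\mu_m$ on a tree determine a unique weighted tree of rank $m$, and a morphism between trees of rank $m$ is weighted as soon as it preserves these $m$ weights. We continue to write $\aut(A)$ for the automorphism group of the underlying unweighted tree.

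\begin{lemma}\label{Lem:Amalgam}
Let $f\colon B\to A$ and $f'\colon B'\to A$ be weighted morphisms between trees of rank $m$. There are a weighted tree $C$ of rank $m$ and weighted morphisms $g\colon C\to B$ and $g'\colon C\to B'$ with $fg=f'g'$.
\end{lemma}

\begin{proof}
Amalgamate the linearly ordered sets of levels of $B$ and $B'$ over that of $A$. After padding, we may thus assume that the three trees have the same height. Put $C=\{(t,t'):f(t)=f'(t')\}$, and take its nodes to be the pairs of nodes of equal depth with the same image in $A$. Each node of depth $l-1$ has $|B_l||B'_l|/|A_l|$ children. So after numbering the children of each node, $C$ is a tree, and the two projections are morphisms. For $j\leq m$, set
$$\mu_j^C(t,t')=\frac{\mu_j^B(t)\,\mu_j^{B'}(t')}{\mu_j^A(f(t))}.$$
These are weights with the correct marginals, and $\mu_0^C=\lambda$.
\end{proof}

Both main results of this section use the same kind of weighted tree.

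\begin{defin}\label{Def:Standard}
Let $T$ be a tree with a leaf $s$, let $I$ be a finite set partitioned into non-empty sets $I_1,\dots,I_m$, and let $\epsilon\in(0,1)$ be rational. We write $[I,T,s,\epsilon]$ for the weighted tree of rank $m$ whose underlying tree is $I\times T$, with $I$ as first level, and whose weights are
$$\mu_j=\epsilon\lambda+(1-\epsilon)\sigma_j\qquad(j\in[m]),$$
where $\sigma_j$ is the uniform measure on $I_j\times\{s\}$.
\end{defin}

Let $B$ be a weighted tree of rank $m$. If $\epsilon$ is small enough, then
$$\tilde\mu_j^B:=\frac{\mu_j^B-\epsilon\lambda}{1-\epsilon}$$
is a weight for each $j\in[m]$. Moving the measures slightly outwards in this way, and then treating each one on its own block $I_j$, is a device which also appears in \cite{M}, Section 3.

\begin{lemma}\label{Lem:Standard}
With notation as above, let $\phi_i\colon T\to B$, for $i\in I$, be parallel morphisms. Suppose that for each $j\in[m]$, the map $i\mapsto\phi_i(s)$ sends the uniform measure on $I_j$ to $\tilde\mu_j^B$. Then $(i,t)\mapsto\phi_i(t)$ is a weighted morphism $[I,T,s,\epsilon]\to B$.
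\end{lemma}

\begin{proof}
It is a morphism, whose level map is that of the $\phi_i$ shifted by one. It sends $\lambda$ to $\lambda$ and $\sigma_j$ to $\tilde\mu_j^B$.
\end{proof}

\begin{theorem}\label{Thm:WeightedRamsey}
Let $A$ and $B$ be weighted trees and $r\geq1$. There are a weighted tree $C$ and $\xi_C\in\ord(C)$ with the following property. For every $r$-coloring $c$ of the weighted morphisms $C\to A$, there is a weighted morphism $g\colon C\to B$ such that for weighted $f\colon B\to A$, the color $c(fg)$ depends only on $(fg)^\#\xi_C$.
\end{theorem}

\begin{proof}
Let $m$ be a rank of both $A$ and $B$, and choose $\epsilon$ so that $\tilde\mu_j^A$ and $\tilde\mu_j^B$ are weights for $j\in[m]$. Fix $\xi_B\in\ord(B)$. By Theorem~\ref{Thm:TreeRamsey} and Lemma~\ref{Lem:Chain}, we have a linear order $\prec$ on $\ord(B)$ as in that lemma. Apply Lemma~\ref{Lem:Words} with
$$P=\ord(A),\quad Q=\ord(B),\quad p_j=\rho(\tilde\mu_j^A),\quad q_j=\rho(\tilde\mu_j^B)$$
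to obtain $I=[N]=I_1\sqcup\dots\sqcup I_m$. Let $T$ be an $(A,B,N,r)$-witness for the underlying trees, and let $s$ be its least leaf. Put $C=[I,T,s,\epsilon]$, and let $\xi_C$ be the lexicographic ordering.

Let $c$ be given, and extend it arbitrarily to all morphisms $C\to A$. Each $N$-tuple of parallel morphisms $T\to A$ defines such a morphism, and so has a color. Hence there are parallel rigid morphisms $g_i\colon T\to B$ and a coloring $c'\colon P^N\to[r]$ such that
$$c\big((f_ig_i)_i\big)=c'\big((f_i^\#\xi_B)_i\big)$$
for all parallel $f_i\colon B\to A$. Let $w\colon[N]\to\ord(B)$ be given by Lemma~\ref{Lem:Words} for $c'$. Let $\alpha_i\in\aut(B)$ satisfy $\alpha_i^\#\xi_B=w(i)$, and put $g(i,t)=\alpha_ig_i(t)$.

Since $(\alpha_ig_i)^\#\xi_T=w(i)$, the leaf $\alpha_ig_i(s)$ is the least leaf of $w(i)$. On $I_j$ the word $w$ has distribution $\rho(\tilde\mu_j^B)$, so this leaf has distribution $\tilde\mu_j^B$. By Lemma~\ref{Lem:Standard}, $g$ is weighted. Since $g$ already maps $\{1\}\times T$ onto $B$, we have $g^\#\xi_C=w(1)$, and $w(1)$ is the $\prec$-least element $\xi_B$.

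Finally let $f\colon B\to A$ be weighted. The morphisms $f\alpha_i$ are parallel, so $c(fg)=c'(f^\#w)$. By Lemma~\ref{Lem:Push}, $f^\#$ sends each $q_j$ to $p_j$. Thus $c(fg)$ depends only on $(f^\#)_*{\prec}$, which in turn depends only on $f^\#\xi_B=(fg)^\#\xi_C$.
\end{proof}

The next proposition plays the role of the quantitative ordering property of \cite{AKL}, with a finite-dimensional set of measures in place of a single one. It is here that we use the freedom to move the levels. Distances between measures are in total variation, that is, the largest difference over all events.

\begin{prop}\label{Prop:Equi}
Let $A$ be a weighted tree of rank $m$, let $R_A$ be the convex hull of $\rho(\mu_0^A),\dots,\rho(\mu_m^A)$, and let $\delta>0$. There are a weighted tree $B$ and a random weighted morphism $f\colon B\to A$ such that for every $\xi\in\ord(B)$, the law of $f^\#\xi$ is within $\delta$ of $R_A$.
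\end{prop}

\begin{proof}
Choose $\epsilon$ and $L$ so that $\epsilon+1/L<\delta$ and $\tilde\mu_j^A$ is a weight for each $j\in[m]$. Let $T=A\times\dots\times A$ be the tree made of $L$ consecutive copies of the levels of $A$. We write its leaves as $t=(t^1,\dots,t^L)$ with $t^b\in A$, and put $t^{<b}=(t^1,\dots,t^{b-1})$. Fix any $s\in T$. Let each $|I_j|$ be a common denominator of the values of $\tilde\mu_j^A$, and put $B=[I,T,s,\epsilon]$. We choose $f$ in three steps.
\begin{enumerate}
\item Choose $b\in[L]$ uniformly.
\item Independently, choose $z\colon I\to A$ uniformly among the maps which have distribution $\tilde\mu_j^A$ on each $I_j$. By symmetry, $z(i)$ has law $\tilde\mu_j^A$ for each fixed $i\in I_j$.
\item Given $b$ and $z$, choose $\alpha_{i,u}\in\aut(A)$ independently for $i\in I$ and $u\in A^{b-1}$. If $u\neq s^{<b}$, it is uniform. If $u=s^{<b}$, it is uniform among the automorphisms sending $s^b$ to $z(i)$.
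\end{enumerate}
Set $f(i,t)=\alpha_{i,t^{<b}}(t^b)$, with level map onto the $b$-th copy of the levels of $A$. As $f(i,s)=z(i)$, Lemma~\ref{Lem:Standard} shows that $f$ is weighted.

Fix $\xi\in\ord(B)$. Let $(i,t)$ be its least leaf, with $i\in I_j$. Let $\xi_b\in\ord(A)$ be the ordering which $\xi$ gives to the copy of $A$ directly above the node $(i,t^{<b})$. Its least leaf is $t^b$. The greedy description in the proof of Lemma~\ref{Lem:Push} gives
$$f^\#\xi=(\alpha_{i,t^{<b}})^\#\xi_b.$$
Now condition on $b$, and recall that $\aut(A)$ acts simply transitively on $\ord(A)$.
\begin{itemize}
\item If $t^{<b}\neq s^{<b}$, then $f^\#\xi$ is uniform, so its law is $\rho(\mu_0^A)$.
\item If $t^{<b}=s^{<b}$ and $t^b=s^b$, then $f^\#\xi$ is uniform among the orderings with least leaf $z(i)$. Its law is $\rho(\tilde\mu_j^A)$, which is within $\epsilon$ of $\rho(\mu_j^A)$.
\end{itemize}
In the remaining case, $b$ is the first index at which $t$ and $s$ differ. This has probability at most $1/L$. Averaging over $b$ completes the proof.
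\end{proof}

\section{A universal minimal flow with prescribed simplex}

We now prove Theorem~\ref{Thm:Main}. All trees and morphisms in this section are weighted.

The group comes from the projective Fra\"iss\'e construction \cite{IS}, in the categorical form of \cite{K}; we recall what is needed. There are countably many weighted trees up to isomorphism, and finitely many morphisms between any two. So by Lemma~\ref{Lem:Amalgam} and bookkeeping, there is an inverse sequence
$$U_0\leftarrow U_1\leftarrow U_2\leftarrow\cdots$$
in which $U_0$ has height $0$ and, for every $f\colon B\to U_n$, some bonding map $U_{n'}\to U_n$ factors through $f$.

For each tree $A$ in a countable set of representatives, let $\HH(A)$ be the direct limit of the sets of morphisms $U_n\to A$. This set is countable, and it is non-empty because $A$ maps to $U_0$. Each $f\colon B\to A$ induces a map $e\mapsto fe$ from $\HH(B)$ to $\HH(A)$. This map is onto, by Lemma~\ref{Lem:Amalgam} and the choice of the sequence. Let $e_n\in\HH(U_n)$ be the class of the identity. Any finitely many elements of $\bigsqcup_A\HH(A)$ can be written as $fe_n$ with a common $n$.

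\begin{defin}\label{Def:Group}
We let $G$ be the group of permutations $\gamma$ of $\bigsqcup_A\HH(A)$ which preserve each $\HH(A)$ and satisfy $\gamma(fe)=f\gamma(e)$ for all $f\colon B\to A$ and $e\in\HH(B)$.

We let $X$ be the space of functions $x$ which assign to each $e\in\HH(A)$ an ordering $x(e)\in\ord(A)$, in such a way that $x(fe)=f^\#x(e)$ always holds. We give $G$ and $X$ the topology of pointwise convergence, and set $(\gamma x)(e)=x(\gamma^{-1}e)$.
\end{defin}

Then $G$ is a closed subgroup of $S_\infty$, and the stabilizers $G_e$ form a base at the identity. The space $X$ is a $G$-flow, homeomorphic to the inverse limit of the finite sets $\ord(U_n)$. Since every $f^\#$ is onto, so is each evaluation map $x\mapsto x(e)$ from $X$ to $\ord(A)$. The sets $\{x:x(e)=\eta\}$ form a clopen base of $X$.

\begin{lemma}\label{Lem:Transitive}
The group $G$ acts transitively on each $\HH(A)$.
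\end{lemma}

\begin{proof}
Let $e=he_{n_0}$ and $e'$ be in $\HH(A)$. Since the induced maps are onto, we can choose $n_0<n_1<\cdots$ and $u_l\colon U_{n_{l+1}}\to U_{n_l}$ such that $hu_0e_{n_1}=e'$ and $u_lu_{l+1}e_{n_{l+2}}=e_{n_l}$ for all $l$. The rules $fe_{n_l}\mapsto fu_le_{n_{l+1}}$ for even $l$ are compatible and define a map $\gamma$. The same rules for odd $l$ define its inverse. Thus $\gamma\in G$ and $\gamma e=e'$.
\end{proof}

\begin{prop}\label{Prop:Minimal}
The flow $X$ is minimal, and it is a Cantor space.
\end{prop}

\begin{proof}
Fix $x\in X$, $e\in\HH(A)$ and $\eta\in\ord(A)$. Let $m$ be a rank of $A$, and apply Proposition~\ref{Prop:Equi} with $\delta<\min_{j\leq m}\rho(\mu_j^A)(\eta)$ to obtain $B$. Pick $e_B\in\HH(B)$. With positive probability we have $f^\#x(e_B)=\eta$, so $x(fe_B)=\eta$ for some $f$. If $\gamma\in G$ sends $fe_B$ to $e$, then $(\gamma x)(e)=\eta$. Hence every orbit is dense.

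The space $X$ is infinite, metrizable and zero-dimensional, and an infinite minimal flow has no isolated points.
\end{proof}

The next argument is a version of the correspondence of \cite{KPT} between Ramsey theorems and universal minimal flows.

\begin{prop}\label{Prop:Universal}
We have $X=M(G)$.
\end{prop}

\begin{proof}
Let $Y$ be a $G$-flow and $Z\subseteq X\times Y$ a minimal subflow. By Proposition~\ref{Prop:Minimal}, $Z$ projects onto $X$. We will show that $Z$ is the graph of a map, which is then continuous and equivariant.

Fix a continuous $\phi\colon Y\to\mathbb{R}$ and $\delta>0$. Partition the range of $\phi$ into $r$ sets of diameter at most $\delta$. Choose $A$ and $e\in\HH(A)$ such that $|\phi(\gamma y)-\phi(y)|\leq\delta$ for all $\gamma\in G_e$ and $y\in Y$. For $F\subseteq G$, call $(x,y)\in Z$ \emph{$F$-good} if for all $\gamma,\gamma'\in F$,
$$(\gamma x)(e)=(\gamma'x)(e)\quad\Longrightarrow\quad|\phi(\gamma y)-\phi(\gamma'y)|\leq3\delta.$$
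The $F$-good points form a closed set. We claim that it is non-empty when $F$ is finite.

Choose $B$, $e_B\in\HH(B)$ and morphisms $f_\gamma\colon B\to A$ with $\gamma^{-1}e=f_\gamma e_B$ for $\gamma\in F$. Let $C$ and $\xi_C$ be given by Theorem~\ref{Thm:WeightedRamsey}. Pick $e_C\in\HH(C)$ and $(x,y)\in Z$ with $x(e_C)=\xi_C$. For each $h\colon C\to A$, choose $\gamma_h\in G$ with $\gamma_h^{-1}e=he_C$, and color $h$ by the piece of the partition which contains $\phi(\gamma_hy)$. Let $g\colon C\to B$ be given by Theorem~\ref{Thm:WeightedRamsey}, and choose $\beta\in G$ with $\beta e_B=ge_C$.

For $\gamma\in F$ we have $(\gamma\beta^{-1})^{-1}e=f_\gamma ge_C$. It follows that
$$(\gamma\beta^{-1}x)(e)=(f_\gamma g)^\#\xi_C\qquad\text{and}\qquad|\phi(\gamma\beta^{-1}y)-\phi(\gamma_{f_\gamma g}\,y)|\leq\delta.$$
The color of $f_\gamma g$ depends only on $(f_\gamma g)^\#\xi_C$, so $\beta^{-1}(x,y)$ is $F$-good. This proves the claim.

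By compactness, some point of $Z$ is $G$-good. Its orbit is dense in $Z$, so any $(x,y),(x',y')\in Z$ with $x(e)=x'(e)$ satisfy $|\phi(y)-\phi(y')|\leq3\delta$. As $\phi$ and $\delta$ were arbitrary, $x=x'$ implies $y=y'$.
\end{proof}

It remains to find the invariant measures. For $\kappa\in K$, Lemma~\ref{Lem:Push} shows that $f^\#$ sends $\rho(\mu_\kappa^B)$ to $\rho(\mu_\kappa^A)$ for every $f\colon B\to A$. So there is a unique probability measure $\nu_\kappa$ on $X$ under which $x(e)$ has law $\rho(\mu_\kappa^A)$ for every $A$ and every $e\in\HH(A)$. By uniqueness, $\nu_\kappa$ is invariant.

\begin{prop}\label{Prop:Measures}
The map $\kappa\mapsto\nu_\kappa$ is an affine homeomorphism from $K$ onto $P_G(X)$.
\end{prop}

\begin{proof}
The map is affine and continuous. For $m\in J$ with $m\geq1$, let $E_m$ be the tree of rank $m$ with the single level $\{0,\dots,m\}$ and with $\mu_j=(\lambda+\delta_j)/2$ for $j\in[m]$. On $E_m$ the measures $\mu_0,\dots,\mu_m$ are affinely independent, and hence so are their images under $\rho$. Thus $\nu_\kappa$ determines each $\kappa_m$, and the map is injective.

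Now let $\nu\in P_G(X)$. By Lemma~\ref{Lem:Transitive}, the law $\nu^A$ of $x(e)$ is the same for all $e\in\HH(A)$. Therefore $\nu^A=(f^\#)_*\nu^B$ for \emph{every} $f\colon B\to A$. Let $A$ have rank $m$, and average this identity over the random morphism of Proposition~\ref{Prop:Equi}. We see that $\nu^A$ is a convex combination, with coefficients $\nu^B(\xi)$, of the laws of the $f^\#\xi$. So $\nu^A$ is within $\delta$ of the compact convex set $R_A$. As $\delta$ is arbitrary, $\nu^A\in R_A$.

In particular, there is a unique $\kappa_m\in\Delta_m$ such that
\begin{equation}\label{Eq:Marginal}
\nu^A=\sum_{j\leq m}\kappa_m(j)\rho(\mu_j^A)
\end{equation}
holds for $A=E_m$. We claim that (\ref{Eq:Marginal}) holds for every $A$ of rank $m$. By amalgamating over $U_0$, find $B$ of rank $m$ which maps to both $A$ and $E_m$. Write $\nu^B$ as a convex combination of the $\rho(\mu_j^B)$ with $j\leq m$. Pushing forward to $E_m$ shows that the coefficients are the $\kappa_m(j)$, and pushing forward to $A$ proves the claim.

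If $m+1\in J$, then $E_m$ also has rank $m+1$. Comparing the two resulting expressions for $\nu^{E_m}$ gives $\kappa_m(j)=\kappa_{m+1}(j)+\kappa_{m+1}(m+1)a_m(j)$ for $j\leq m$. This says that $\kappa_m=\pi_m(\kappa_{m+1})$. So with $\kappa_0=\delta_0$ we have a point $\kappa\in K$, and (\ref{Eq:Marginal}) shows that $\nu=\nu_\kappa$.
\end{proof}

Propositions~\ref{Prop:Minimal}, \ref{Prop:Universal} and \ref{Prop:Measures} together prove Theorem~\ref{Thm:Main}.

\end{document}
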